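\documentclass[12pt]{amsart}
\usepackage{tikz-cd}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title[Chow rings of pointed hyperelliptic curves]{The Chow rings of moduli spaces of pointed hyperelliptic curves, without stratification}
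\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Canning and Larson that the rational Chow ring of the moduli space $\I_{g,n}$ of $n$-pointed irreducible nodal hyperelliptic curves is generated by tautological divisors when $n \leq 2g+6$. One change of variables treats all of $\I_{g,n}$ at once, in every characteristic other than $2$. We also recover the presentation of the Chow ring of the smooth locus $\H_{g,n}$.
\end{abstract}
\maketitle

\section{Introduction}
Chow rings of moduli spaces of curves are often computed by sorting curves according to their gonality. The first piece to be understood is then the locus $\H_{g,n} \subset \M_{g,n}$ of smooth hyperelliptic curves of genus $g$ with $n$ marked points; see \cite{CLstable} for its role in the study of $A^*(\Mb_{g,n})$. Earlier work on this locus includes
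\begin{itemize}
\item the rational Picard group over $\mathbb{C}$, for all $n$ (Scavia \cite{Scavia}),
\item the tautological ring, for all $n$ (Tavakol \cite{Tavakol}),
\item the rational Chow ring for $n \leq 2g+6$ (Canning--Larson \cite{CL}),
\item the integral Chow ring for $n = 1, 2$, with partial results for $n \leq 2g+3$ (Pernice \cite{Pernice}, corrected and extended by Landi \cite{Landi}).
\end{itemize}

Canning and Larson use models of the curves on $\pp^1 \times \pp^1$. These models are available only when the marked points avoid certain special positions, so their proof proceeds stratum by stratum. Conjugate pairs of marked points are handled by induction on $n$, and for $n \leq g$ there is a further stratification by marked Weierstrass points. This shows that divisors generate the Chow ring. Identifying the divisors takes a second argument, through Scavia's theorem or through test curves. Landi's work gives another proof for smooth curves when $n \leq 2g+3$, under a restriction on the characteristic. It also removes conjugate pairs and inducts on $n$.

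Here, we use a model that exists for every position of the marked points. The resulting proof needs no stratification, no induction, and no prior knowledge of the Picard group.

\subsection{Statement of results}
We write $\I_{g,n} \supset \H_{g,n}$ for the stack of irreducible, at worst nodal hyperelliptic curves of genus $g$ with $n$ distinct smooth marked points. It carries the cotangent classes $\psi_1, \ldots, \psi_n$ and the class $\delta$ of the divisor of singular curves. The ground field $k$ is algebraically closed of characteristic different from $2$, and Chow rings have rational coefficients.

\begin{thm}[Canning--Larson {\cite[Theorem 1.1]{CL}}] \label{main}
If $g \geq 2$ and $0 \leq n \leq 2g+6$, then $\psi_1, \ldots, \psi_n, \delta$ generate the $\qq$-algebra $A^*(\I_{g,n})$.
\end{thm}

The relations on the smooth locus can be read off from the same coordinates, so we include a proof of the following as well.

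\begin{cor}[{\cite[Corollary 1.5]{CL}}] \label{smooth}
If $g \geq 2$ and $0 \leq n \leq 2g+6$, then
\[A^*(\H_{g,n}) = \qq[\psi_1, \ldots, \psi_n]/(\psi_1, \ldots, \psi_n)^2.\]
\end{cor}

The idea is to start from the usual equation $w^2 = f(x)$ and use the first marked point $p_1$ to write $f = b^2 - ac$, where $a$ is a linear form vanishing at the image of $p_1$ in $\pp^1$. The substitution $w = ay + b$ identifies the complement of $p_1$ with the curve
\begin{equation} \label{model}
a(x)y^2 + 2b(x)y + c(x) = 0, \qquad (\deg a, \deg b, \deg c) = (1, \ g+1, \ 2g+1).
\end{equation}
The choices of $b$ form an affine space, which does not affect Chow rings. Each of the other $n-1$ points imposes a linear condition on $(a,b,c)$, and by Riemann--Roch these conditions are always independent when $n - 1 \leq 2g+5$.

\begin{rem}[Sources of the ideas]
The use of an evaluation map, the Riemann--Roch count, and the observation that one marked point can be recovered from the equation all come from \cite[Lemma 4.2 and Section 4.1.1]{CL}, whose models were in turn inspired by Casnati \cite{Casnati}. Triples $(a,b,c)$ as in \eqref{model} are classical. They are the binary quadratic forms describing line bundles on a double cover \cite{Mumford, EW}, here applied to the divisor $p_1$. Such forms are used by Larson \cite{Larson} to study the universal Picard stack, and by Bergstr\"om and Zheng \cite{BZ} to relate curves on Hirzebruch surfaces to pointed hyperelliptic curves. Our contribution is the observation that, with this model, the evaluation argument applies to the whole of $\I_{g,n}$ and produces the tautological generators directly. The rationality theorem \cite[Theorem 1.7]{CL} is a separate result, which we do not revisit.
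\end{rem}

\subsection{Structure of the paper}
In Section \ref{stacks}, we express $A^*(\I_{g,n})$ as an equivariant Chow ring. In Section \ref{classes}, we check that the classes coming from the group are polynomials in the $\psi_i$ and $\delta$. Both steps work for every $n$. In Section \ref{presentation}, we use \eqref{model} to show that these classes generate when $n \leq 2g+6$, which proves Theorem \ref{main}. Section \ref{relations} is needed only for Corollary \ref{smooth}.

\subsection{Notations and Conventions}
Throughout, $g \geq 2$. Let $V = k^2$, let $\pp^1$ be the space of lines in $V$, and let $S_d = \Sym^d V^\vee$ be the space of binary forms of degree $d$. For a linear algebraic group $G$ acting on a smooth variety $Y$, we write $A^*_G(Y) = A^*([Y/G])$ for the equivariant Chow ring \cite{EG}, and $A^*_G$ for that of a point. A representation of $G$ and the associated equivariant bundle on $Y$ share the same name. Besides the projective bundle theorem, we use three standard facts.
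\begin{enumerate}
\item[(A)] Restriction to an invariant open subset is surjective on equivariant Chow rings.
\item[(B)] Pullback to an equivariant vector bundle, or to an equivariant torsor under one, is an isomorphism. (Such a torsor is the complement of a hyperplane subbundle in a projective bundle, so this follows from excision and the projective bundle theorem.)
\item[(C)] An equivariant vector bundle with a nowhere vanishing invariant section has top Chern class zero.
\end{enumerate}

\section{Pointed hyperelliptic curves in coordinates} \label{stacks}
An object of $\I_{g,n}$ over a scheme $T$ consists of a family $C \to T$ of irreducible, at worst nodal curves of genus $g$, a finite flat map of degree $2$ from $C$ to a $\pp^1$-fibration $P \to T$, and $n$ disjoint sections of the smooth locus of $C \to T$.

For $f \in S_{2g+2}$, let $C_f$ be the curve whose points $[x:w]$ are the solutions of
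\[w^2 = f(x), \qquad (x,w) \in (V \smallsetminus 0) \times \Aff^1,\]
up to the scaling $(x,w) \sim (tx, t^{g+1}w)$. Write $\alpha: C_f \to \pp^1$ for the double cover. The singular points of $C_f$ are the points over the multiple roots of $f$. The curve is irreducible and at worst nodal exactly when $f$ is not a square and has no root of multiplicity at least $3$. Let $U \subset S_{2g+2}$ be the open set of such forms.

\begin{definition}
Let $Y_n \subset U \times ((V \smallsetminus 0) \times \Aff^1)^n$ be the scheme of tuples $(f, (x_i, w_i)_{i=1}^n)$ such that $w_i^2 = f(x_i)$ and the $p_i = [x_i : w_i]$ are distinct smooth points of $C_f$. The group
\[G = \SL_2 \times \Gm \times \Gm^n\]
acts on $Y_n$, with $(\gamma, s, t_1, \ldots, t_n)$ acting by
\begin{equation} \label{action}
f \mapsto s^2 f \circ \gamma^{-1}, \qquad x_i \mapsto t_i \gamma x_i, \qquad w_i \mapsto s t_i^{g+1} w_i.
\end{equation}
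\end{definition}

The map $Y_n \to U$ is smooth, because the $p_i$ are smooth points.

\begin{lem} \label{gerbe}
The map $\rho: [Y_n/G] \to \I_{g,n}$ given by $(C_f, p_1, \ldots, p_n)$ induces an isomorphism $A^*(\I_{g,n}) \cong A^*_G(Y_n)$.
\end{lem}
\begin{proof}
We recall the standard presentation of the stack of double covers \cite[Theorem 4.1]{AV}. Given $C \to P \to T$, the trace splits the pushforward of $\O_C$ as the sum of $\O_P$ and a line bundle. \'Etale locally on $T$, we have $P = \pp^1 \times T$ and this line bundle is $\O(-g-1)$, so $C$ has the form $w^2 = f(x)$. Two such descriptions differ by a unique automorphism $[x:w] \mapsto [\gamma x : sw]$ of the pair $(\pp^1, \O(g+1))$. Thus
\[\I_{g,0} = [U/\Gamma], \qquad \text{where } \Gamma = (\GL_2 \times \Gm)/\{(t, t^{g+1}) : t \in \Gm\}.\]
The map $\SL_2 \times \Gm \to \Gamma$ is surjective with kernel $\mu_2$. Since $Y_n/\Gm^n = U \times_{\I_{g,0}} \I_{g,n}$, it follows that $\rho$ is a $\mu_2$-gerbe of smooth Deligne--Mumford stacks. Such a map is proper and \'etale of degree $\frac12$, and gives a bijection on integral closed substacks. Hence $2\rho_*$ is inverse to $\rho^*$.
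\end{proof}

\section{Tautological classes} \label{classes}
Viewing $s$ and $t_i$ as characters of $G$, we have \cite[Section 3]{EG}
\[A^*_G = \qq[c_2, h, z_1, \ldots, z_n], \qquad c_2 = c_2(V), \quad h = c_1(s), \quad z_i = c_1(t_i).\]
We keep the same names for the images of these classes in $A^*_G(Y_n) = A^*(\I_{g,n})$. The principal parts computation below is the one in \cite[Lemma 3.5]{CL}, carried out for $\SL_2$.

\begin{lem} \label{taut}
For every $n \geq 0$, the class $\delta$ is a positive multiple of $h$, and
\[\psi_i = h + (g-1)z_i, \qquad (g^2-1)c_2 = 3h^2.\]
Consequently, the image of $A^*_G \to A^*(\I_{g,n})$ is the subalgebra generated by $\psi_1, \ldots, \psi_n, \delta$.
\end{lem}
\begin{proof}
The forms with a multiple root make up a hypersurface in $S_{2g+2}$. Its reduced equation is $\SL_2$-invariant and homogeneous of some degree $d > 0$, so it transforms by the character $s^{2d}$. As $Y_n \to U$ is smooth, this equation cuts out the reduced divisor of singular curves in $Y_n$. Hence $\delta = 2dh$.

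On $\pp^1 \times Y_n$, put $z = c_1(\O(1))$. The relative cotangent bundle $\Omega$ has class $-2z$, since $\det V$ is trivial. The coordinate $w$ takes values in $M = \O(g+1) \otimes s$, which has class $h + (g+1)z$. By the Hurwitz formula, the dualizing sheaf of the double cover is $\alpha^*(\Omega \otimes M)$, of class $h + (g-1)\alpha^*z$. By \eqref{action}, $x_i$ is a nowhere vanishing invariant section of $p_i^*\alpha^*\O(-1) \otimes t_i$, so $p_i^*\alpha^*z = z_i$. This gives the formula for $\psi_i$.

Finally, $f$ is an invariant section of $M^{\otimes 2}$ with no triple root on any fiber. It therefore gives a nowhere vanishing section of the bundle of relative second order principal parts of $M^{\otimes 2}$. That bundle is filtered by $M^{\otimes 2} \otimes \Omega^{\otimes j}$ for $j = 0,1,2$, so (C) gives
\[(h + (g+1)z)(h + gz)(h + (g-1)z) = 0 \quad \text{in } A^*_G(\pp^1 \times Y_n) = A^*_G(Y_n)[z]/(z^2 + c_2).\]
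In the basis $1, z$, the coefficient of $z$ on the left is $3gh^2 - g(g^2-1)c_2$, which must vanish.
\end{proof}

\section{A presentation by linear conditions} \label{presentation}
It remains to show that $A^*_G \to A^*_G(Y_n)$ is surjective when $n \leq 2g+6$.

\subsection{The model attached to the first marked point}
Let
\[E = \{F = ay^2 + 2by + c \ : \ a \in S_1, \ b \in S_{g+1}, \ c \in S_{2g+1}\},\]
a vector space of dimension $2 + (g+2) + (2g+2) = 3g+6$. Its elements are homogeneous of degree $2g+1$ if $y$ is given weight $g$. To $F \in E$ with $a \neq 0$, we attach the form $f$ and the pair $(x_1, w_1)$ determined by
\begin{equation} \label{dictionary}
f = b^2 - ac, \qquad a = \det(x_1, -), \qquad w_1 = -b(x_1).
\end{equation}
Then $p_1 = [x_1 : w_1]$ is the unique point of $C_f$ where $a = w + b = 0$. Let $E^\circ \subset E$ be the open set where $a \neq 0$, $f \in U$, and $p_1$ is a smooth point of $C_f$. For $F \in E^\circ$,
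\begin{equation} \label{primitive}
a, b, c \text{ have no common zero on } \pp^1,
\end{equation}
since otherwise $a^2$ would divide $f$ and $p_1$ would be singular.

\begin{lem} \label{change}
For $F \in E^\circ$, the substitution $w = a(x)y + b(x)$ is an isomorphism
\[\{(x,y) : x \neq 0, \ F(x,y) = 0\} \xrightarrow{\ \sim \ } \{(x,w) : x \neq 0, \ w^2 = f(x), \ [x:w] \neq p_1\}.\]
The same holds for the corresponding families over $E^\circ$.
\end{lem}
\begin{proof}
We have $(ay+b)^2 - f = aF$, so the image satisfies $w^2 = f$. At a point mapping to $p_1$, we would have $a = 0$ and $ay + 2b = 0$. Then $b = 0$, and $F = 0$ gives $c = 0$, contrary to \eqref{primitive}. So the map is well defined. Its target is covered by the open sets $a \neq 0$ and $w + b \neq 0$, on which the inverse is given by
\begin{equation} \label{y}
y = \frac{w-b}{a} \qquad \text{and} \qquad y = \frac{-c}{w+b}
\end{equation}
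respectively. These agree on the overlap because $(w-b)(w+b) = -ac$. All the formulas are regular in the coefficients of $F$, so they apply to the families.
\end{proof}

\subsection{Independence of the remaining points}
The next lemma allows any of the points, including $p_1$, to be Weierstrass points or to be conjugate to one another.

\begin{lem} \label{independent}
Let $F \in E^\circ$ and $1 \leq n \leq 2g+6$. Suppose that $(x_2,y_2), \ldots, (x_n,y_n)$ correspond under Lemma \ref{change} to distinct smooth points $p_2, \ldots, p_n$ of $C_f \smallsetminus p_1$. Then the map
\[E \to k^{n-1}, \qquad F' \mapsto (F'(x_i,y_i))_{i=2}^n\]
is surjective.
\end{lem}
\begin{proof}
Write $C = C_f$ and $L = \alpha^*\O(1)$. By \eqref{y}, $y$ is a section of $L^{\otimes g}$ on $C \smallsetminus p_1$. It has at most a simple pole at $p_1$: either $a$ has a simple zero there, or $p_1$ is a ramification point, in which case $a$ has a double zero and $w - b$ vanishes. Substituting $y$ into a polynomial therefore defines a linear map
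\begin{equation} \label{restrict}
E \to H^0(C, N), \qquad N = L^{\otimes (2g+1)}(2p_1), \qquad \deg N = 4g+4.
\end{equation}
The polynomial $F$ is irreducible, by \eqref{primitive} and because $b^2 - ac$ is not a square. By Lemma \ref{change}, an element of the kernel of \eqref{restrict} vanishes on a dense subset of $\{F = 0\}$. It is thus divisible by $F$, and is a scalar multiple of $F$ for degree reasons. So the image of \eqref{restrict} has dimension $3g+5$. This equals $h^0(C,N)$ by Riemann--Roch, so \eqref{restrict} is surjective.

The line bundle $N(-p_2 - \cdots - p_n)$ has degree $4g+5-n > 2g-2$. As $C$ is integral and nodal, its $H^1$ vanishes by Serre duality. Hence $H^0(C,N) \to \bigoplus_{i=2}^n N|_{p_i}$ is surjective too. The composite of the two surjections is the map in the statement, once $N|_{p_i}$ is trivialized using $x_i$.
\end{proof}

\subsection{Relating $Y_n$ to a vector bundle}
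Assume $n \geq 1$, and let
\[X = \{(f, (x_i,w_i)_{i=1}^n, b) \in Y_n \times S_{g+1} : b(x_1) = -w_1\},\]
where $G$ acts on $b$ by $b \mapsto s\, b \circ \gamma^{-1}$. Since $x_1 \neq 0$, the projection $X \to Y_n$ is an equivariant torsor under the vector bundle $\{b : b(x_1) = 0\}$.

Next, let $B = (V \oplus k)^{n-1}$, with coordinates $(x_i,y_i)_{i=2}^n$. We make $E$ and $B$ into linear representations of $G$ by
\begin{equation} \label{newaction}
(a,b,c) \mapsto (t_1 a, \ sb, \ s^2t_1^{-1}c) \circ \gamma^{-1}, \qquad (x_i, y_i) \mapsto (t_i\gamma x_i, \ st_1^{-1}t_i^g y_i).
\end{equation}
Then $F(x_i,y_i)$ transforms by the character $\chi_i = s^2t_1^{-1}t_i^{2g+1}$. Evaluation is therefore a map of equivariant vector bundles on $B$,
\[\ev: B \times E \to B \times \bigoplus_{i=2}^n \chi_i.\]
Let $Z \subset B \times E$ be the preimage of the zero section, and let $B^\circ \subset B$ be the invariant open set over which $\ev$ is surjective. Then $Z|_{B^\circ}$ is an equivariant vector bundle over $B^\circ$.

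\begin{lem} \label{open}
If $1 \leq n \leq 2g+6$, there is a $G$-equivariant open immersion $X \hookrightarrow Z|_{B^\circ}$.
\end{lem}
\begin{proof}
On $X$, set $a = \det(x_1, -)$. The form $b^2 - f$ vanishes at $x_1$, so it equals $ac$ for a unique form $c$. This holds in families because $x_1$ is nowhere zero. Thus \eqref{dictionary} identifies the data $(f, x_1, w_1, b)$ with the data of $F \in E^\circ$. For $i \geq 2$, Lemma \ref{change} replaces $(x_i,w_i)$ by a solution $(x_i,y_i)$ of $F = 0$. In this way, $X$ is identified with the open subscheme of $Z$ where $F \in E^\circ$, all $x_i \neq 0$, and $p_2, \ldots, p_n$ are distinct smooth points of $C_f$. The formulas \eqref{dictionary} and $w_i = a(x_i)y_i + b(x_i)$ carry the action \eqref{newaction} to \eqref{action}, so the identification is equivariant. By Lemma \ref{independent}, this open subscheme lies over $B^\circ$.
\end{proof}

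\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{gerbe} and \ref{taut}, we need only show that $A^*_G \to A^*_G(Y_n)$ is surjective. For $n = 0$, this follows from (A) and (B), as $Y_0 = U$ is open in a representation. For $1 \leq n \leq 2g+6$, Lemma \ref{open} gives an equivariant diagram
\[
\begin{tikzcd}
X \arrow[hook]{r} \arrow{d} & Z|_{B^\circ} \arrow{d} & \\
Y_n & B^\circ \arrow[hook]{r} & B.
\end{tikzcd}
\]
Here $B$ is a representation, (A) applies to the horizontal arrows, and (B) applies to the vertical ones. We obtain maps of $A^*_G$-algebras
\[A^*_G \cong A^*_G(B) \twoheadrightarrow A^*_G(B^\circ) \cong A^*_G(Z|_{B^\circ}) \twoheadrightarrow A^*_G(X) \cong A^*_G(Y_n). \qedhere\]
\end{proof}

\section{Relations on the smooth locus} \label{relations}
The following is essentially \cite[Proposition 1.3]{CL}. Our proof uses the same disjoint divisors as \cite[Lemma 3.9]{CL}, and a variant of the test curves of \cite{EdidinHu} and \cite[Section 5.1]{CL} that needs no blow-ups.

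\begin{prop} \label{psi}
For every $n$, the classes $\psi_1, \ldots, \psi_n \in A^1(\H_{g,n})$ are linearly independent, and $\psi_i\psi_j = 0$ in $A^2(\H_{g,n})$ for all $i, j$.
\end{prop}
\begin{proof}
On $\H_{g,n}$ we have $\delta = 0$, so Lemma \ref{taut} gives $h = 0$, $c_2 = 0$ and $\psi_i = (g-1)z_i$. Applying (C) to the section $x_i$ of $V \otimes t_i$ gives $z_i^2 = 0$. For $i \neq j$, the functions $w_i$ and $\det(x_i,x_j)$ have no common zero, since a common zero would force $p_i = p_j$. They transform by $st_i^{g+1}$ and $t_it_j$, so (C) gives $(g+1)z_i(z_i+z_j) = 0$. Hence $z_iz_j = 0$.

Now suppose $\sum m_i\psi_i = 0$. Fix a smooth hyperelliptic curve $C$ of genus $g$. On $C^n$, let $K_i$ be the canonical class of the $i^{\mathrm{th}}$ factor and let $\Delta_{ij}$ be the diagonals. Pulling back along $C^n \smallsetminus \bigcup \Delta_{ij} \to \H_{g,n}$ and using excision, we find $m_{ij} \in \qq$ with
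\begin{equation} \label{divrel}
\sum_i m_iK_i = \sum_{i<j} m_{ij}[\Delta_{ij}] \quad \text{in } A^1(C^n).
\end{equation}
Given $i < j$, consider the two maps $C \to C^n$ whose $i^{\mathrm{th}}$ and $j^{\mathrm{th}}$ coordinates are $(p,p)$ and $(p,\overline{p})$ respectively, and whose other coordinates are constant. Here $\overline{p}$ is the hyperelliptic conjugate of $p$. The class $[\Delta_{ij}]$ has degree $2-2g$ on the first and $2g+2$ on the second. Every other class in \eqref{divrel} has the same degree on both. Thus all $m_{ij}$ vanish. Restricting \eqref{divrel} to the $i^{\mathrm{th}}$ factor then gives $(2g-2)m_i = 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
The restriction $A^*(\I_{g,n}) \to A^*(\H_{g,n})$ is surjective and sends $\delta$ to zero. By Theorem \ref{main}, the $\psi_i$ generate $A^*(\H_{g,n})$, and Proposition \ref{psi} determines the relations among them.
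\end{proof}

\end{document}
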